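# The exact price of anarchy of selfish bin packing with equal cost sharing

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the bin packing game with unit weights, the items in a bin share its cost equally. Dósa and Epstein showed that the asymptotic price of anarchy of this game lies between 1.6966 and 1.6994. We determine it exactly. It is the sum of an explicit series over the sequence 2, 6, 42, 1806, …, and equals 1.6971542288…. The same value is the price of anarchy of weakly Pareto optimal equilibria.

## 1. Introduction

An instance $I$ is a finite set of items with sizes in $(0,1]$. We use the same letter for an item and its size, and write $s(X)$ for the total size of a set $X$. A packing partitions $I$ into bins $B$ with $s(B)\le 1$, and $\mathrm{OPT}(I)$ is the minimum number of bins. The *gap* of a bin is $g(B)=1-s(B)$. A *$j$-bin* is a bin with exactly $j$ items.

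Each item of a $j$-bin pays $1/j$. A packing is a (pure Nash) *equilibrium* if no item can lower its payment by moving alone to a bin in which it fits. Equivalently,

$$x>g(B')\qquad\text{whenever } x\in B,\ B\neq B',\ |B|\le |B'|. \tag{NE}$$

The (asymptotic) *price of anarchy*, PoA, is the limit superior, as $\mathrm{OPT}\to\infty$, of the worst ratio between the number of bins in an equilibrium and $\mathrm{OPT}$. A packing is *weakly Pareto optimal* if no other packing is strictly cheaper for every item. Restricting the definition to such equilibria gives the WPO-PoA.

### Previous results

Bin packing games were introduced by Bilò [1], with payments proportional to sizes. Ma et al. [6] studied equal sharing. They proved $\mathrm{PoA}\le 1.7$ and showed that Next Fit Increasing, whose ratio is about 1.691, produces equilibria. Dósa and Epstein [2, Section 4] (see also the journal paper [3]) proved

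$$1.696646\le \mathrm{PoA}=\text{WPO-PoA}\le 1.7-\tfrac1{1655}\approx 1.6994 .$$

To my knowledge these are the best previous bounds. The overview in [7] lists no later improvement.

### The new result

Let $k_1=2$ and $k_{i+1}=k_i(k_i+1)$. Define

$$f(k)=\frac{k^3-k+1}{k^5-2k^3+k^2+k},\qquad p_i=\prod_{l<i}f(k_l),$$

$$R=1+\sum_{i\ge1}p_i\left(\frac1{k_i}+\frac{1-f(k_i)}{k_{i+1}-1}\right)=1+\frac7{11}+\frac{4921}{81246}+\cdots=1.6971542288\ldots$$

**Theorem.** *For unit weights, $\mathrm{PoA}=\text{WPO-PoA}=R$. Moreover, every equilibrium of every instance $I$ uses at most $R\cdot\mathrm{OPT}(I)+4$ bins.*

Thus neither of the previous bounds is tight. The proof is self-contained and needs no computer calculation.

The lower bound keeps the recursive framework of [2], in which a free space of size $1/k$ is split into parts of sizes about $1/(k+1)$ and $1/(k(k+1))$. We use a more efficient gadget at each level. It contains a chain of perturbations, an idea that goes back to the First Fit lower bound of Johnson et al. [5].

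The upper bound uses weights of the form "size plus bonus", as in the analysis of First Fit by Dósa and Sgall [4]. Our bonuses depend on the equilibrium. The main new ingredient is Lemma 3, which moves bonus between $k$-bins and $(k(k+1)-1)$-bins at exactly the rate attained by the gadget.

## 2. The constants

Let $K=\{k_1,k_2,\dots\}$. Whenever $k\in K$ is fixed, we write

$$m=k(k+1),\qquad n=m-1,\qquad f=f(k),\qquad c=k+\frac1{k^2-1},\qquad d=\frac{c}{k-1}.$$

So $m$ is the next element of $K$. We often use

$$\frac1k=\frac1{k+1}+\frac1m,\qquad \frac1n=\frac1m+\frac1{mn},\qquad n-1=(k-1)(k+2).$$

Expanding shows that $f=d/(n+d)$. Since $d\le 7/3$ and $n\ge5$, we have $0<f<1/3$. The first values are $f(2)=7/22$ and $f(6)=211/7386$.

For $k\in K$, let $V_k$ be the sum of the convergent positive series obtained by iterating

$$V_k=\frac1m+\frac{1-f}{mn}+fV_m. \tag{1}$$

Equation (1) can be written as $\frac1k+V_k=\frac1k+\frac{1-f}{n}+f\left(\frac1m+V_m\right)$. Iterating this from $k=2$ gives

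$$R=\tfrac32+V_2. \tag{2}$$

We claim that $1/m<V_k\le 1/n$. The lower bound is clear. The upper bound holds for all partial sums, by induction on their length. Indeed, if $V_m$ in (1) is replaced by a number that is at most $\frac{1}{m(m+1)-1}<\frac1{mn}$, the right side is at most $\frac1m+\frac1{mn}=\frac1n$.

For fixed $k$, put

$$\Delta=\frac1{mn}-V_m,\qquad L=f\Delta .$$

The bounds just proved, applied to $V_m$, together with (1) and $f<1/3$, give

$$0<\Delta<\frac{2}{mn(m+1)},\qquad 0<L<\frac1{m^3},\qquad V_k=\frac1n-L. \tag{3}$$

In particular,

$$V_2>\tfrac15-\tfrac1{216}>0.195,\qquad\text{and for }k=2,\quad \Delta<\tfrac1{30}-\tfrac1{41}+\tfrac1{42^3}<0.009. \tag{4}$$

Applying (3) for $k=2,6,42$ shows that $R$ is within $2\cdot10^{-12}$ of $\frac{17}{10}-\frac7{2460}-\frac7{22}\cdot\frac{211}{7386}\left(\frac1{1722}-\frac1{1805}\right)$. This gives the stated decimal value.

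## 3. The lower bound

Let $q(k)=k^5-2k^3+k^2+k$ be the denominator in the definition of $f(k)$.

**Lemma 1 (gadget).** *Let $k\in K$, let $A$ be a positive multiple of $q(k)$, and let $\zeta>0$. There is a set of items, packed into $A/k$ bins of $k$ items and $(1-f)A/n-1$ bins of $n$ items, with the following properties.*

1. *For $j\in\{k,n\}$, all item sizes and gaps of the $j$-bins are within $\zeta$ of $1/(j+1)$. Every item of a $j$-bin is larger than the gap of every $j$-bin.*
2. *There are $fA$ items of the $k$-bins, called carriers, such that the other items can be partitioned into $(1-f)A$ sets, called packets, each of total size strictly less than $1/k$.*

**Proof.** Write $A=t\,q(k)$, and set

$$M=(k-1)(k^2-2)t,\qquad D=(k^3-k+1)t=fA,\qquad E=(k-1)t.$$

Then

$$k^2M+kD=A,\qquad (k-1)D=kM+(k+1)E,\qquad M=(k^2-2)E. \tag{5}$$

These identities imply $A-D=mM+(k+1)E=n(M+E)$. Put

$$a=\frac1{k^2},\qquad w_h=\frac{ah}{M}\quad(1\le h\le M),\qquad \xi=\frac{a}{2mM},$$

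and let $\lambda>0$ be small.

*The $k$-bins.* An item with *label* $u$ has size $\frac1{k+1}-\lambda u$.

- Take $D$ bins, each containing one carrier with label $-k^2$ and $k-1$ *donors* with label $k-\xi$.
- Let $F(w)$ denote a bin with labels $-1+w$, $-1-w$, and $k-2$ copies of $-1$. For $h=1,\dots,M$, take a *block* of $k$ bins: one $F(a)$, one $F(w_h)$, and $k-2$ copies of $F(0)$. In block $h$, let $y_h$ be the item with label $-1-a$ in the first bin. Let $z_h$ be the item with label $-1-w_h$ in the second bin.

This gives $D+kM=A/k$ bins. Every label is less than $k$, and the labels in each bin sum to at most $-k$. Hence every item is larger than $\frac1{k+1}-\lambda k$, and every gap is at most this number.

*The $n$-bins.* The *partner* of a non-carrier with label $u$ is a new item of size $\frac1m+\lambda(u-\xi)$. Every partner has size at least $\frac1m-\lambda(1+a+\xi)$. If $n$ items have labels summing to $U$, the bin formed by their partners has gap $\frac1m-\lambda(U-n\xi)$. This gap is smaller than every partner provided that

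$$U>1+a+m\xi. \tag{6}$$

We form two kinds of bins.

- For $h=2,\dots,M$, take the partners of $k$ donors, of the $k^2-2$ items of block $h$ other than $y_h$ and $z_h$, and of $z_{h-1}$. These are $n$ items, and
$$U=k(k-\xi)-k^2+(1+a)+w_h-w_{h-1}=1+a+(2m-k)\xi .$$
- Form $E$ further bins, each from the partners of $k+1$ donors and of $k^2-2$ of the items $y_h$. These are again $n$ items, and
$$U=(k+1)(k-\xi)-(k^2-2)(1+a)=k+1+2a-(k+1)\xi .$$

Both kinds satisfy (6); for the second, use $(k+1)\xi\le m\xi<a$. By (5), we can form these bins so that each item receives at most one partner. Their number is $M-1+E=(1-f)A/n-1$.

For small enough $\lambda$, all sizes and gaps are positive and property 1 holds. Each of the $(1-f)A$ non-carriers in the $k$-bins forms a packet, together with its partner if it has one. A packet has size at most $\frac1{k+1}+\frac1m-\lambda\xi<\frac1k$. ∎

**Proof that $\mathrm{PoA}\ge R$.** Fix $r\ge1$, and let $A$ be a positive multiple of $q(k_1)\cdots q(k_r)$. Put $A_i=p_iA$ for $1\le i\le r+1$. These are integers, and $q(k_i)$ divides $A_i$ for $i\le r$.

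Set $\gamma_{r+1}=1/k_{r+1}$. For $i=r,r-1,\dots,0$ in turn, choose

$$0<\zeta_i\le\min\left\{\frac1{2k_{r+1}^2},\ \frac{\gamma_{i+1}}{r+1},\dots,\frac{\gamma_{r+1}}{r+1}\right\}.$$

If $i\ge1$, apply Lemma 1 with $(k_i,A_i,\zeta_i)$ to obtain gadget $i$. Then choose $\gamma_i>0$ so that all its packets have size at most $1/k_i-\gamma_i$. Gadget $i$ has $A_{i+1}$ carriers and $A_i-A_{i+1}$ packets. Finally, add $A$ items of size $\frac12+\zeta_0$, each in its own bin.

This packing satisfies (NE). Different gadgets use different cardinalities. For two bins of equal cardinality, (NE) is therefore property 1, or is obvious in the case of 1-bins. For cardinalities $j<j'\le k_{r+1}-1$, we have $\frac1{j+1}-\frac1{j'+1}>k_{r+1}^{-2}$. Hence every item of a $j$-bin exceeds the gap of every $j'$-bin.

We now repack the items into $A$ bins. Introduce $A_{r+1}$ empty packets with index $r+1$, so that there are $A$ packets in total. Pack each packet of index $i$ with one item of size $\frac12+\zeta_0$ and one carrier from each gadget $l<i$. Exactly $A_{l+1}$ packets have index greater than $l$, so this uses every item once. Since $\frac12+\sum_{l=1}^{i-1}\frac1{k_l+1}=1-\frac1{k_i}$, such a bin has load at most

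$$1-\frac1{k_i}+\sum_{l=0}^{i-1}\zeta_l+\frac1{k_i}-\gamma_i\le1 .$$

There are $A$ items larger than $1/2$, so $\mathrm{OPT}=A$. The equilibrium has

$$A+\sum_{i=1}^r A_i\left(\frac1{k_i}+\frac{1-f(k_i)}{k_{i+1}-1}\right)-r$$

bins. Let $A\to\infty$ and then $r\to\infty$. ∎

As in [2, Proposition 2.4], we may add an item of size 1 in its own bin. This preserves (NE). The new item pays 1 in every packing, so the equilibrium becomes weakly Pareto optimal. Hence $\text{WPO-PoA}\ge R$ as well.

## 4. The upper bound

A packing has exactly $s(I)+\sum_B g(B)$ bins. We will give each item a nonnegative bonus with two properties:

- the bonuses pay for the gaps of the equilibrium, up to an additive constant;
- every set that fits in one bin has total bonus at most $R-1$.

### 4.1 Sharing a gap among the items of a bin

**Lemma 2.** *Let $j\ge2$, and let $\varphi$ be concave on $[0,1]$ with*

$$\varphi\!\left(\tfrac1{j+1}\right)\ge\tfrac1{j(j+1)},\qquad (j-1)\varphi(0)+\varphi(1)\ge0. \tag{7}$$

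*If $x_1,\dots,x_j\ge g\ge0$ and $g+\sum_i x_i=1$, then $\sum_i\varphi(x_i)\ge g$.*

**Proof.** The point $(x_1,\dots,x_j,g)$ is a convex combination of $(\frac1{j+1},\dots,\frac1{j+1})$, with coefficient $(j+1)g$, and the first $j$ unit vectors, with coefficients $x_i-g$. By (7), the concave function $\sum_i\varphi(x_i)-g$ is nonnegative at these $j+1$ points. ∎

For $k\in K$, put

$$\tau=\frac1{(m-3)(k+1)},\qquad \sigma=(m-1)\tau+\frac1{m-2}.$$

We need the inequalities

$$\frac1n\le\sigma\le\frac1{k-1},\qquad \sigma\le2m\tau,\qquad \frac\sigma m-\tau\le\frac1{m(m+1)}. \tag{8}$$

The lower bound on $\sigma$ is clear. Since $\frac1{m-2}\le(k+1)\tau$, we have $\sigma\le(m+k)\tau\le 2m\tau$. The inequality $(m+k)\tau\le\frac1{k-1}$ is equivalent to $k^2\ge3$. The last inequality in (8) is equivalent to $3(k+1)(m-3)\le(m-2)(m+1)$. For $k=2$ this reads $27\le28$, and for $k\ge6$ it follows from $3(k+1)\le m$.

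Define three concave, 1-Lipschitz functions:

$$\varphi_1(x)=\min\left\{\frac1m,\ \frac{x-1/m}{k-1}\right\},\qquad \varphi_2(x)=\min\left\{\frac{x}{k+1},\ \sigma x-\tau\right\},$$

$$\varphi_3(x)=\min\left\{\frac xn,\ \frac{2x-1/n}{n-1}\right\}.$$

They satisfy (7) for the following values of $j$.

- **$\varphi_1$, for $j=k$.** We have $\varphi_1(\frac1{k+1})=\varphi_1(1)=\frac1m$ and $\varphi_1(0)=-\frac1{m(k-1)}$.
- **$\varphi_3$, for $j=n$.** We have $\varphi_3(\frac1m)=\frac1{mn}$, $\varphi_3(1)=\frac1n$ and $\varphi_3(0)=-\frac1{n(n-1)}$.
- **$\varphi_2$, for $k+1\le j\le m-2$.** We have $\varphi_2(0)=-\tau$ and $\varphi_2(1)=\frac1{k+1}=(m-3)\tau$, which gives the second condition. The first reduces to $(j+1)\tau+\frac1j\le\sigma$. The left side is convex in $j$, so it suffices to check the endpoints. At $j=m-2$ equality holds. At $j=k+1$, the right side minus the left side is $(m-3-k)\left(\tau-\frac1{(k+1)(m-2)}\right)\ge0$.

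### 4.2 Moving bonus between $k$-bins and $n$-bins

**Lemma 3 (transfer).** *Let $k\in K$ and $\delta,\eta>0$. There is a nondecreasing function $H:\mathbb R\to[-\Delta,(n-1)\Delta]$ with the following properties.*

- *(a) $H(0)\ge-L$ and $H(\delta)\le\Delta/2$.*
- *(b) If $u_1,\dots,u_k\le\delta$ and $\sum_i u_i\le-\delta$, then $\sum_i\bigl(H(u_i)+L\bigr)\le0$.*
- *(c) If $v_1,\dots,v_n>-\eta$ and $\sum_i v_i\ge\eta$, then $\sum_i H(v_i)\ge0$.*

**Proof.** After rescaling the argument, we may assume $\delta=k$. Write $\eta=1+e$. We first construct a nondecreasing function $J:(-\infty,k]\to[1-k,1]$ with $J(0)\ge0$ such that, for arguments in its domain,

- (b′) $\sum_{i=1}^k J(u_i)\le0$ under the hypotheses of (b);
- (c′) $\sum_{i=1}^n J(v_i)\ge c$ under the hypotheses of (c).

Note that (b′) is automatic if $J(u_i)=1-k$ for some $i$. Note also that the hypotheses give $\sum_i(u_i+1)\le0$ and $\sum_i(v_i+1)\ge m+e$.

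*Case 1: $e\le0$.* Let $J(u)=1-k$ for $u\le-1$, and $J(u)=1$ otherwise. Some $u_i$ is at most $-1$, which gives (b′). Every $v_i$ exceeds $-1$, so $\sum_i J(v_i)=n\ge c$.

*Case 2: $e\ge\frac1{k-1}$.* Let $J(u)=\max\{1-k,\frac{u+1}{k+1}\}$. If no $J(u_i)$ equals $1-k$, then (b′) follows from $\sum_i(u_i+1)\le0$. Moreover, $\sum_i J(v_i)\ge\frac{m+e}{k+1}\ge c$.

*Case 3: $0<e<\frac1{k-1}$.* Let

$$J(u)=\begin{cases}1-k,&u\le-\eta,\\[2pt] \min\left\{1,\ \dfrac{u+1}{e(k^2-1)}\right\},&u>-\eta.\end{cases}$$

For $u>-\eta$ we have $J(u)>-\frac1{k^2-1}$, so $J$ is nondecreasing and has the required range. Property (b′) follows as in Case 2.

For (c′), let $j$ be the number of indices with $J(v_i)=1$. If $j\ge k+1$, then

$$\sum_i J(v_i)\ge k+1-\frac{n-k-1}{k^2-1}=k+1-\frac{k^2-2}{k^2-1}=c.$$

If $j\le k$, the sum of $v_i+1$ over the other indices is at least $m+e-j(k+1)=e+(k-j)(k+1)$. Since $e(k^2-1)<k+1$,

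$$\sum_i J(v_i)\ge j+\frac{e+(k-j)(k+1)}{e(k^2-1)}\ge j+\frac1{k^2-1}+(k-j)=c.$$

This completes the construction of $J$. Now set

$$H(u)=\frac{\Delta-L}{k-1}\,J(u)-L\quad(u\le k),\qquad\qquad H(u)=(n-1)\Delta\quad(u>k).$$

Then $H\ge-\Delta$ and $H(0)\ge-L$. For $u\le k$ we have $H(u)\le\frac{\Delta-L}{k-1}-L\le\Delta/2$. This is clear for $k\ge 6$, and for $k=2$ the middle expression equals $4\Delta/11$. So $H$ is nondecreasing, has the stated range, and satisfies (a). Property (b) follows from (b′).

For (c), if some $v_i>k$, then $\sum_i H(v_i)\ge(n-1)\Delta-(n-1)\Delta=0$. Otherwise, (c′) and $f=d/(n+d)$ give

$$\sum_i H(v_i)\ge(\Delta-L)d-nL=\Delta\bigl(d-f(n+d)\bigr)=0.\qquad∎$$

### 4.3 The bonuses

Fix an equilibrium of an instance $I$. The *type* of an item is the number of items in its equilibrium bin. For each type $j$ that occurs, let $\mu_j$ be the smallest size of an item of that type.

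Call a $j$-bin *regular* if its gap is less than $\mu_j$, and *exceptional* otherwise. By (NE), an exceptional $j$-bin contains every type-$j$ item of size $\mu_j$. So there is at most one exceptional $j$-bin for each $j$.

Let $\theta_j$ be the largest gap of a regular $j$-bin, or $0$ if there is none. Every item of type $j$ is larger than $\theta_j$. Considering a bin that attains $\theta_j$, if there is one, we get $\theta_j<\frac1{j+1}$.

An item of type $j\ge2$ has *level* $k$, where $k\in K$ is determined by $k\le j\le n$. We call it a *first* item if $j=k$, a *middle* item if $k<j<n$, and a *last* item if $j=n$.

For each level $k$, let $H$ be given by Lemma 3 with

$$\delta=\frac1{k+1}-\theta_k,\qquad \eta=\frac1m-\theta_n .$$

The *bonus* of an item $x$ of level $k$ is $b(x)=\max\{0,\tilde b(x)\}$, where

$$\tilde b(x)=\begin{cases}\varphi_1(x)-L-H\!\left(\frac1{k+1}-x\right)&\text{for a first item},\\[2pt] \varphi_2(x)&\text{for a middle item},\\[2pt] \varphi_3(x)+H\!\left(x-\frac1m\right)&\text{for a last item}.\end{cases}$$

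An item of type 1 has bonus $\frac12$ if it is larger than $\frac12$, and bonus $0$ otherwise. We write $b(X)$ for the total bonus of a set $X$.

**Lemma 4.** *The bins of the equilibrium satisfy $\sum_B g(B)\le b(I)+4$.*

**Proof.** We first show that every regular bin $B$ has $b(B)\ge g(B)$.

- A regular 1-bin contains an item larger than $\frac12$, so its gap is less than its bonus.
- For a bin of middle items, apply Lemma 2.
- For a bin of first items $x_1,\dots,x_k$, put $u_i=\frac1{k+1}-x_i$. Then $u_i<\delta$ and $\sum_i u_i=g(B)-\frac1{k+1}\le-\delta$. Apply Lemmas 2 and 3(b).
- For a bin of last items $x_1,\dots,x_n$, put $v_i=x_i-\frac1m$. Then $v_i>-\eta$ and $\sum_i v_i=\frac1m-g(B)\ge\eta$. Apply Lemmas 2 and 3(c).

For an exceptional $j$-bin $B$, put $\epsilon(B)=g(B)-\mu_j\ge0$. By (NE), every bin with more than $j$ items has gap less than $\mu_j$. Hence the intervals $[\mu_{|B|},g(B)]$ of the exceptional bins are disjoint subsets of $[0,1]$, and $\sum\epsilon(B)\le1$.

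Suppose an exceptional $j$-bin $B$ consists of middle items. Increase one of their sizes by $\epsilon(B)$, and apply Lemma 2 with $g=\mu_j$. Since $\varphi_2$ is 1-Lipschitz, we obtain $b(B)\ge\mu_j-\epsilon(B)=g(B)-2\epsilon(B)$.

For any other exceptional $j$-bin, we use $(j+1)\mu_j\le s(B)+g(B)=1$, which gives $g(B)\le\epsilon(B)+\frac1{j+1}$. The sum of $\frac1{j+1}$ over all non-middle types is

$$\frac12+\sum_{k\in K}\left(\frac1{k+1}+\frac1{k(k+1)}\right)=\frac12+\sum_{k\in K}\frac1k<2.$$

So the total gap of the exceptional bins exceeds their total bonus by at most $2+2$. ∎

### 4.4 The bonus of a set that fits in a bin

Put $\rho_k=\frac1k+\frac1{k^3}$. From $\frac1n=\frac1m+\frac1{m^2}+\frac1{m^3}+\cdots$ and $L<m^{-3}$ we get

$$\rho_m\le\frac1n,\qquad \frac{\rho_m}{m}\le\frac1{mn}-L. \tag{9}$$

**Lemma 5.** *Let $x$ be an item of level $k$ with $b(x)>0$.*

- *(i) If $x$ is first and $x\le\frac1{k+1}$, then $b(x)\le\frac{x-1/m}{k-1}$.*
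- *(ii) If $x$ is middle, or is last with $x\le\frac1m+\delta$, then $b(x)\le\frac{x-1/(2m)}{k-1}$.*
- *(iii) If $x$ is middle, or is last with $x\le\frac1m$, then $b(x)\le\frac{x}{k+1}$.*
- *(iv) If $x$ is last and $x>\frac1m$, then $b(x)\le\frac xn+(n-1)\Delta\le\frac{3x}{m+1}$.*

*Moreover, every item $x$ of type at least $k$ satisfies $b(x)\le\rho_kx$.*

**Proof.** Part (i) holds because $H(\frac1{k+1}-x)\ge H(0)\ge-L$.

For a middle item, (iii) is immediate. By (8), we have $0<b(x)\le\sigma(x-\frac1{2m})$ and $\sigma\le\frac1{k-1}$, which gives (ii).

Let $x$ be last with $x\le\frac1m+\delta$. By (3), $(n-1)\Delta/2\le\frac1{mn}=\frac1n-\frac1m$. Lemma 3(a) therefore gives

$$0<b(x)\le\frac{2x-1/n}{n-1}+\frac\Delta2\le\frac{2x-1/m}{n-1}.$$

Since $n-1=(k-1)(k+2)$, this implies (ii). If $x\le\frac1m$, the right side is at most $\frac{x}{n-1}$, which implies (iii).

The first inequality in (iv) follows from the definition of $b$. The second follows from $mx>1$ and

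$$\frac1n+m(n-1)\Delta\le\frac1n+\frac{2(n-1)}{n(m+1)}=\frac3{m+1}.$$

Since $\rho_k$ decreases with $k$, it suffices to prove the final assertion for items of level $k$. The bounds in (i), (iii) and (iv) are all at most $x/k$. The only remaining case is a first item with $x>\frac1{k+1}$. For such an item, (3) gives

$$b(x)\le\frac1m+\Delta\le\left(\frac1k+(k+1)\Delta\right)x\le\left(\frac1k+\frac{2}{k(m^2-1)}\right)x\le\rho_kx.\qquad∎$$

**Lemma 6.** *Let $k\in K$. If $S$ is a set of items of type at least $k$ with $s(S)\le1/k$, then $b(S)\le V_k$.*

**Proof.** We use downward induction on $k\in K$. If $k>|I|$, then $S$ is empty and the claim holds. Assume the claim for $m$.

Delete all items of zero bonus from $S$. By Lemma 5 and (9),

$$b(z)\le\rho_mz\le z/n\qquad\text{for every item $z$ of type at least } m. \tag{10}$$

**Case A: $S$ contains no first item of level $k$.**

If $k\ge6$, then $\frac3{m+1}\le\frac1{k+1}$. By Lemma 5(iii), (iv) and (10), every $z\in S$ has $b(z)\le\frac z{k+1}$. Hence $b(S)\le\frac1m<V_k$.

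If $k=2$, the bound $b(z)\le z/3$ holds for all $z\in S$ except possibly the last items of level 2 that are larger than $\frac16$. There are at most two of these. By Lemma 5(iv) and (4), each of them satisfies

$$b(z)\le\frac z5+4\Delta\le\frac z3-\frac1{45}+0.036 .$$

Hence $b(S)\le\frac16+2\left(0.036-\frac1{45}\right)<0.195<V_2$.

**Case B: $S$ contains a first item of level $k$.**

Let $x$ be a largest such item. Put $u=\frac1{k+1}-x$, $u^+=\max\{u,0\}$ and $T=S\setminus\{x\}$. Then

$$u<\delta,\qquad s(T)\le\frac1m+u,\qquad b(x)=\frac1m-\frac{u^+}{k-1}-L-H(u).$$

Since $V_k=\frac1m+\frac1{mn}-L$, it suffices to prove

$$b(T)\le\frac1{mn}+H(u)+\frac{u^+}{k-1}. \tag{11}$$

Because $H\ge-\Delta$, we have

$$\frac1{mn}+H(u)\ge V_m>\frac1{m(m+1)}. \tag{12}$$

Let $T_0$ be the set of items of level $k$ in $T$. All other items of $T$ satisfy (10). A first item in $T_0$ is no larger than $x$, so its size is at most $\frac1{2k}\le\frac1{k+1}$. Thus Lemma 5(i) applies to it. Every item of $T$ has size at most $\frac1m+u<\frac1m+\delta$, so Lemma 5(ii) applies to the other items of $T_0$. There are four subcases.

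*B1: $T_0$ contains a first item, or contains at least two items.* Summing the bounds of Lemma 5(i), (ii) and (10) gives

$$b(T)\le\frac{s(T)-1/m}{k-1}\le\frac{u^+}{k-1}.$$

Now (11) follows from (12).

*B2: $T_0$ consists of one middle item.* By (8) and (10),

$$b(T)\le\sigma\,s(T)-\tau\le\frac\sigma m-\tau+\sigma u^+\le\frac1{m(m+1)}+\frac{u^+}{k-1}.$$

Again (11) follows from (12).

*B3: $T_0$ consists of one last item $z$.* We have $z-\frac1m\le u$. By (10) and the monotonicity of $H$,

$$b(T)\le\frac{s(T)}n+H\!\left(z-\tfrac1m\right)\le\frac1{mn}+\frac{u^+}{n}+H(u).$$

This implies (11).

*B4: $T_0$ is empty.* If $u\le0$, then $s(T)\le\frac1m$. The induction hypothesis gives $b(T)\le V_m$, and (11) follows from (12). If $u>0$, then $H(u)\ge-L$ by Lemma 3(a). By (9) and (10),

$$b(T)\le\rho_m\left(\frac1m+u\right)\le\frac1{mn}-L+\frac un ,$$

which again implies (11). ∎

### 4.5 Proof of the theorem

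Let $C$ be a bin of an optimal packing. Suppose $C$ contains an item of type 1 that is larger than $\frac12$. Its other items have total size less than $\frac12$, and those of type 1 have zero bonus. Lemma 6 with $k=2$ then gives $b(C)\le\frac12+V_2$. If $C$ contains no such item, Lemma 5 and (4) give $b(C)\le\rho_2=\frac58<\frac12+V_2$.

Hence $b(I)\le(\frac12+V_2)\,\mathrm{OPT}(I)$. By Lemma 4 and (2), the number of bins in the equilibrium is

$$s(I)+\sum_Bg(B)\le\mathrm{OPT}(I)+b(I)+4\le R\cdot\mathrm{OPT}(I)+4 .$$

Therefore $\text{WPO-PoA}\le\mathrm{PoA}\le R$. Section 3 gives the matching lower bounds. ∎
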